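\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=70pt]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}_\infty}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\leg}[2]{\left(\tfrac{#1}{#2}\right)}
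\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{The index of an Eisenstein ideal and multiplicity one at the prime $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the dimension of $J_0(L)[\m]$ for every square-free level $L$ and every Eisenstein maximal ideal $\m$ of residue characteristic $2$. The answer depends only on the prime divisors of $L$ modulo $8$ and on their mutual Legendre symbols. In particular, we list all such ideals for which multiplicity one holds. We also find the exact index of the Eisenstein ideal that contains every $U_p-1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Congruences between cusp forms and Eisenstein series go back to Ramanujan's congruence modulo $691$. In weight $2$ they are measured by Eisenstein ideals. For a prime level $p$, Mazur \cite{M77} showed that the index of the Eisenstein ideal is the numerator of $\frac{p-1}{12}$, and that $\dim J_0(p)[\m]=2$ for each Eisenstein maximal ideal $\m$. Both of his results include the prime $2$. (See \cite{CE05} for a second treatment.)

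Let $L$ be square-free and let $\T(L)$ be the Hecke ring of $J_0(L)$. Each Eisenstein maximal ideal contains
$$
I_M:=(U_p-1,\ U_q-q,\ T_r-r-1\ :\ \text{primes } p\mid M,\ q\mid L/M,\ r\nmid L)
$$
for some divisor $M>1$ of $L$ \cite[Proposition 1.2]{Yoo2}. Yoo computed the index of $I_M$ away from $2L$ in \cite{Yoo1}. In \cite[Theorem 1.4]{Yoo2} he determined its odd part, and also its $2$-part when $L/M$ is odd and greater than $1$. In \S\ref{sec:index} we settle the case $M=L$.

\begin{thm}\label{thm:index}
Let $L>6$ be square-free. Let $h$ be the greatest common divisor of $4\gcd(2,L)$ and the numbers $p+1$ for the odd primes $p\mid L$. Then the index of $I_L$ in $\T(L)$ is the numerator of $h\varphi(L)/24$.
\end{thm}

(We do not determine the $2$-part of the index when $L/M$ is even.)

Our main concern is the dimension of $J_0(L)[\m]$. For residue characteristic $\ell\nmid 6L$, Yoo \cite{Yoo1} gave upper and lower bounds and a criterion for multiplicity one. Exact values were later found in many cases by Ribet and Yoo (see \cite[Theorem 1.1(5)]{Yoo3}) and by Wake and Wang-Erickson \cite{WWE21}. These results assume $\ell\geq5$. In \S\ref{sec:multi} we solve the problem for $\ell=2$, with no further hypothesis.

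Let $N>1$ be odd and square-free, with $t$ prime divisors. The ideals to be considered are
$$
\m:=(2,I_N)\subset\T(N),\qquad \m_1:=(2,I_{2N})\subset\T(2N),\qquad \m_0:=(2,I_N)\subset \T(2N),
$$
so that $U_2\equiv i$ modulo $\m_i$. For $p\mid N$ write $\leg ap=(-1)^{\chi_p(a)}$ with $\chi_p(a)\in\F_2$. Let $\Delta=(\Z/N\Z)^\times$ and $G=\Delta/\Delta^2$, and let $(\tau_p)$ be the basis of $G$ dual to $(\chi_p)$. For a prime $n\mid 2N$ put $\phi_n=\prod_{q\mid N,\,q\neq n}\tau_q^{\chi_q(n)}$. We define
$$
A_N:=\F_2[G]\big/\big((\tau_p-1)(\phi_p-1):p\mid N\big),\qquad B_N:=A_N/(\phi_2-1).
$$
Let $s(N)=t$ if all $p\mid N$ are $1$ modulo $8$, and $s(N)=t-1$ otherwise. We call $N$ \emph{split} if $\leg pq=1$ for all distinct primes $p,q\mid N$.

\begin{thm}\label{thm:main}
If $t\geq2$, then $\dim J_0(2N)[\m_1]=\dim B_N$. If $t\geq3$, then
$$
\dim J_0(N)[\m]=s(N)+\dim B_N-\delta,\qquad \dim J_0(2N)[\m_0]=s(N)+\dim A_N-\delta_0 .
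$$
Here $\delta=\delta_0=0$, unless $N=pqr$ has three prime divisors and one of the following holds for some ordering of them.
\begin{enumerate}
\item[(a)] $\leg qr=\leg rq=1$, $\leg pq=\leg pr=-1$ and $qr\equiv3 \pmod 4$.
\item[(b)] All six Legendre symbols among $p,q,r$ are $-1$, and $N\equiv3\pmod 4$.
\end{enumerate}
In these two cases $\delta_0=1$. Moreover $\delta=1$ if $\leg2q=\leg2r=1$ in case (a), or if $\leg2p=\leg2q=\leg2r$ in case (b), and $\delta=0$ otherwise.
\end{thm}

\begin{thm}\label{thm:pq}
Let $N=pq$, and let $k$ be the number of $r\in\{p,q\}$ such that both $2$ and $N/r$ are squares modulo $r$. The dimensions are as follows, where a value in brackets applies when $N$ is split.
$$
\begin{array}{l|c|c}
 & J_0(N)[\m] & J_0(2N)[\m_0]\\ \hline
p\equiv q\equiv1 \pmod 8 & 5\ [6] & 5\ [6]\\
p\equiv q\equiv1 \pmod 4,\ \text{not both } 1 \text{ modulo } 8 & 3 & 3\ [5]\\
p\text{ or }q\equiv3 \pmod 4 & 2+k & 2+k\ [4]
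\end{array}
$$
\end{thm}

\begin{cor}\label{cor:one}
An Eisenstein maximal ideal of square-free level and residue characteristic $2$ has a kernel of dimension $2$ if and only if $t=1$, or $N=pq$ and the ideal is
\begin{enumerate}
\item $\m_1$, with $p$ or $q\equiv\pm3\pmod 8$; or
\item $\m$, with $p$ or $q\equiv3\pmod 4$ and $k=0$; or
\item $\m_0$, with $p$ or $q\equiv3\pmod 4$, $k=0$ and $N$ not split.
\end{enumerate}
\end{cor}

The proof has three steps. First, we bound the kernel from above by a $q$-expansion principle for $2$-torsion points. It takes the place of Vatsal's theorem \cite{Va05} in \cite{Yoo1}, and we derive it from Coleman's norm operator \cite{Co79} and the unbounded denominators theorem \cite{CDT25}. Second, we construct points of $J_1(N)$ from Siegel units. The exponents are a cup product of local cocycles, a device we adapt from Spie{\ss} \cite{Sp14} and Dasgupta--Spie{\ss} \cite{DS18}. Third, we compute the obstruction to descending these points to $J_0(N)$. Quadratic reciprocity makes it vanish for $t\geq4$. This calculation is close in spirit to Anderson's work \cite{An02} on sine monomials.

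\subsection{Notation}
Outside \S\ref{sec:index}, the letters $p,q$ denote prime divisors of $N$, and $\epsilon_p=\chi_p(-1)$. We put $e(z)=e^{2\pi iz}$, $\q=e(z)$ and $T=\mat1101$. We write $A=A_N$ and $B=B_N$, and $A^\vee\supset B^\vee$ for their duals, which are spaces of functions on $G$. Let $I\subset A$ be the augmentation ideal. The \emph{degree} of $f\in A^\vee$ is the least $d$ with $f(I^{d+1})=0$. A bar denotes the quotient by $\pm1$ for a group, and reduction modulo $2$ for a module. We use the model of $X_1(L)$ on which $\infty$ is rational, and we fix a place of $\overline\Q$ above $2$.

\section{Hecke operators and modular units}

\subsection{Hecke operators and the Shimura subgroup}\label{sec:hecke}
We identify $J_0(L)[2]$ with the group of functions with even divisor modulo squares. We also identify it with the group of homomorphisms $\overline\Gamma_0(L)\to\F_2$ that kill all parabolic and elliptic elements. The same applies to $J_1(L)$. We use Picard functoriality, so that $U_pF(z)=\prod_jF((z+j)/p)$. For a prime $r\nmid L$, the degeneracy maps $\alpha^*F=F(z)$ and $\beta^*F=F(rz)$ satisfy
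\begin{equation}\label{eq:deg}
U_r\alpha^*=\alpha^*T_r-\beta^*\br r,\qquad U_r\beta^*=r\alpha^*,
\end{equation}
and $U_r+w_r=\alpha^*\beta_*$ on $J_0(Lr)$. Put
$$
V:=\{x\in J_0(N)[2]\ :\ U_px=x\text{ for }p\mid N,\ \ T_rx=0\text{ for primes } r\nmid2N\}.
$$
Then $J_0(N)[\m]=V[T_2-1]$.

\begin{lem}\label{lem:old}
The map $\beta^*$ induces an isomorphism $V\simeq J_0(2N)[\m_0]$.
\end{lem}
\begin{proof}
On $2$-torsion, $\beta_*\beta^*=1$ and $U_2\beta^*=0$. If $U_2y=0$, then $y=w_2\alpha^*\beta_*y=\beta^*\beta_*y$.
\end{proof}

For $L\in\{N,2N\}$ let $\Sigma_L$ be the kernel of $J_0(L)[2]\to J_1(L)[2]$. It consists of the characters $\overline\Delta\to\F_2$ that kill the elliptic elements. A Hecke operator acts on the characters of $\overline\Delta$ by its degree. Elliptic elements of order $2$ exist exactly when all $p\mid N$ are $1$ modulo $4$. They map to square roots $i$ of $-1$, and $\chi_p(i)=\chi_p(2)$ because $2i=(1+i)^2$. Hence
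$$
\Sigma_N\subset J_0(N)[\m],\qquad \dim\Sigma_N=s(N),\qquad U_2\Sigma_{2N}=0.
$$

\subsection{A theta series}
Let $h_N=\sum\q^m\in\F_2[[\q]]$, where $m$ runs over the positive integers whose prime-to-$N$ part is a square. Let $H$ be the Hasse invariant modulo $2$, and let $W_p=\mat{pa}{b}{4Nk}{pd}$ be an integer matrix of determinant $p$.

\begin{lem}\label{lem:theta}
Let $t\geq2$, and let $g$ be a weight $2$ form on $\Gamma_1(N)$ over $\overline\F_2$ with expansion $\lambda h_N+\lambda^2h_N^2$. Then $g$ is fixed by $\Delta$. It is fixed by $W_p$, except that $g|W_p=g+(\lambda+\lambda^2)H^2$ when $N=pq$ and $\leg qp=-1$.
\end{lem}
\begin{proof}
Let $\theta=\sum_{m\in\Z}\q^{m^2}$ and $\theta_M=\prod_{d\mid M}\theta(dz)^{\mu(d)}$ for $1<M\mid N$. This is a modular function on $\Gamma_0(4M)$. Its character is $\leg M\cdot$ if $M$ is prime, and is trivial otherwise. Let $\chi$ be the character of $\theta_{N/p}$. Then
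$$
\theta_{N/p}(W_pz)=\chi(pd)\,\theta_{N/p}(pz),\qquad \theta_{N/p}(pW_pz)=\chi(d)\,\theta_{N/p}(z).
$$
So $\theta_N|W_p=\chi(p)\theta_N^{-1}$. We also have $\theta_N\equiv\theta_N^{-1}\equiv1+2h_N \pmod 4$.

On the curve of level $\Gamma_1(N)\cap\Gamma_0(4)$, both $\Delta$ and $W_p$ preserve the component of the fibre at $2$ that contains $\infty$. Hence they preserve congruences of expansions modulo powers of $2$. So the function $h_N$ is fixed by $\Delta$, and $W_p$ sends it to $h_N$ or $h_N+1$ according as $\chi(p)=1$ or $-1$. Since $H^2$ is fixed, the lemma follows by considering $g/H^2$.
\end{proof}

\subsection{Siegel units}\label{sec:siegel}
Let $\cU$ be the group of nowhere vanishing holomorphic functions on the upper half plane, tensored with $\Z_{(2)}$. It is $2$-divisible, its $2$-torsion is $\pm1$, and roots of unity of odd order are trivial in it. For $r=(r_1,r_2)\notin\Z^2$ and $w=r_1z+r_2$, the Siegel function is
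$$
g_r(z)=e(r_1w/2)\,\q^{1/12}\big(e(w/2)-e(-w/2)\big)\prod_{m\geq1}(1-\q^me(w))(1-\q^me(-w)).
$$
By \cite[Chap.~2, \S1]{KL81}, we have $g_r(\gamma z)=\psi(\gamma)g_{r\gamma}(z)$ for $\gamma\in\mathrm{SL}_2(\Z)$, where $\psi$ is the character of $\eta^2$. In $\cU$, the character $\psi$ and its value $\psi(T)$ have order $4$, and $\psi(-1)=-1$. For $r\in2\Z_{(2)}^2$, the element $g_r\in\cU$ depends only on $r$ modulo $2\Z^2$. The product expansion gives
\begin{align}
\textstyle\prod_{|j|<m/2}\,g_{(r_1,\,r_2+2j/m)}(z)&=g_{(r_1,\,mr_2)}(mz)\qquad(m\text{ odd}),\label{eq:dist}\\
g_{(r_1,2r_2)}(2z)\,g_{(2r_1,r_2)}(\tfrac z2)\,g_{(2r_1,r_2-r_1)}(\tfrac{z+1}2)&=e(\tfrac1{24})\,g_{2r}(z)\,g_r(z)^2.\label{eq:two}
\end{align}
Conjugating \eqref{eq:dist} by $\mat0{-1}10$ gives its analogue in the first variable, with an extra sign $\leg{-4}m$.

Let $\Q_N=\prod_p\Q_p$, $\Z_N=\prod_p\Z_p$, and $Z=\Z[1/N]^\times=\br c\times P$, where $c=-1$ and $P$ is generated by the primes $p\mid N$. For a $\Z_{(2)}$-valued Schwartz function $\Phi$ on $\Q_N^2$ with $\Phi(0)=0$, we define $\Theta(\Phi)\in\cU$ by linearity from
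$$
\Theta(1_{r+N^{2j}\Z_N^2})=g_{r/N^{2j}},\qquad r\in2\Z[1/N]^2 .
$$
Put $(\Phi|\gamma)(v)=\Phi(v\gamma^{-1})$. The relations above show that $\Theta$ is well defined, and that for $\gamma\in\mathrm{SL}_2(\Z)$ and $b\in Z$,
\begin{equation}\label{eq:rules}
\Theta(\Phi)(\gamma z)=\psi(\gamma)^{\int\Phi}\Theta(\Phi|\gamma),\quad
\Theta(\Phi)(\tfrac zp)=\Theta\big(\Phi|\mat100p\big),\quad
\Theta(\Phi|b)=\leg{-4}b^{\int\Phi}\Theta(\Phi).
\end{equation}
Here $\leg{-4}\cdot$ is the odd character modulo $4$. Moreover $\ord\Theta(\Phi)\equiv\frac1{12}\int\Phi$ modulo $\Z_{(2)}$.

Let $\cF_p$ be the module of Schwartz functions on $\Q_p^2$ fixed by the pro-$p$ Iwahori subgroup. Let $\cS_p$ be the module of Schwartz functions on $\Q_p$ fixed by $1+p\Z_p$. Put
$$
\Phi'(x)=\textstyle\int\Phi(x,y)\,dy,\qquad\Phi''(y)=\Phi(0,y).
$$
The nonzero orbits in $\Q_p^2$ are the sets $\{x\in x_0(1+p\Z_p),\,|y|\leq|x|\}$ and $\{y\in y_0(1+p\Z_p),\,|x|<|y|\}$. It follows that $\Phi\mapsto(\Phi',\Phi'')$ identifies $\cF_p$ with the pairs in $\cS_p^2$ such that $\Phi'(0)=\int\Phi''$. We let $(a,d)\in(\Q_p^\times)^2$ act by
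$$
(\Phi',\Phi'')\longmapsto\big(|d|\,\Phi'(x/a),\ \Phi''(y/d)\big).
$$
For scalars and for units this is $\Phi|\mat a00d$. For $(1,p)$ it is the average of the functions $\Phi|\mat1j0p$.

Put $\cF=\bigotimes\cF_p$ and $\cS=\bigotimes\cS_p$, where $\cS$ is regarded as a quotient of $\cF$ through $\Phi\mapsto\Phi'$. Let $\cF_0$ and $\cS_0$ consist of the functions vanishing at $0$, and let $\cF_{00}=\{\Phi:\Phi''=0\}$. These three modules are free over $\Z_{(2)}[c]$, and $\cF_{00}$ surjects onto $\cS_0$.

Let $M$ be one of these three modules, and let $M_c$ be its $c$-coinvariants. Let $\cA(M)$ be the group $\mu_{2^\infty}\times M$ of symbols $\zeta[m]$, modulo $[cm]=(-1)^{\int m}[m]$. The quotient $K=\Delta\times\mu_4$ of $\Gamma_0(N)$, defined by the lower right entry and by $\psi$, acts on $\cA(M)$. So do $Z$ and the Hecke operators. The groups $K$ and $Z$ fix $\mu_{2^\infty}$, and
\begin{align*}
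(\sigma,\xi)[m]&=\xi^{\int m}[(\sigma^{-1},\sigma)m],& b[m]&=\leg{-4}b^{\int m}[(b,b)m],\\
U_p(\zeta[m])&=\zeta^p[p\cdot(1,p)m],& T_2(\zeta[m])&=\zeta^3\zeta_8^{\int m}[(1,2)m+2\cdot(\tfrac12,1)m].
\end{align*}
By \eqref{eq:two} and \eqref{eq:rules}, the map $\Theta:\cA(\cF_0)\to\cU$ is equivariant for a suitable eighth root of unity $\zeta_8$. On $\cU$, the group $Z$ acts trivially, $U_p$ is computed with $4\mid j$, and $T_2$ is computed with three fixed matrices congruent to $\mat1002$ modulo $N$. We write $\cO$ for the image of $\Theta$.

\subsection{A sign computation}\label{sec:sign}
Fix a prime $n\mid2N$, and write $T_n=U_n$ if $n$ is odd. Put
$$
\cK^0=\Delta\times P\times T_n^\Z,\qquad\cK=\br c\times\cK^0 .
$$
The element $(\sigma,b,T_n^j)\in\Delta\times Z\times T_n^\Z=\cK$ acts on $\overline M$ through $(a,d)=(\sigma^{-1}b,\sigma bn^j)$.

The ring $H^*(\cK,\F_2)$ has generators $u,v_p,\vartheta$ of degree $1$, dual to $c$, $p\in P$ and $T_n$. Its remaining generators are $s_p\in H^1(\F_p^\times)$ and $y_p\in H^2(\F_p^\times)$, which come from $\Delta$. We have $v_p^2=\vartheta^2=0$ and $s_p^2=\epsilon_py_p$. The \emph{$P$-degree} of a monomial is its degree in the $v_p$. Its \emph{$\Delta$-degree} is its cohomological degree in the $s_p$ and $y_p$. Put $\epsilon=\sum\epsilon_pv_p$, so that $u+\epsilon$ is the character $\leg{-4}\cdot$ of $Z$.

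Since $\overline M$ is free over $\F_2[c]$, we have $H^*(\cK,\overline M)=H^*(\cK^0,\overline M_c)$, the coinvariants being identified with the invariants by $1+c$. So the integral on $\overline M_c$ gives a map $\int_c:H^*(\cK,\overline M)\to H^*(\cK^0,\F_2)$. For a class $\Phi$ we put
$$
\br\Phi=\sum_{j\geq0}u^{-j-1}\int_c u^j\Phi .
$$
For a Laurent series in $u^{-1}$ we write $\Res$ for the coefficient of $u^{-1}\prod_pv_p$. It lies in $H^*(\Delta\times T_n^\Z,\F_2)$.

\begin{lem}\label{lem:sign}
The double coboundary of the exact sequence
$$
0\to\pm1\to\cA(M)\xrightarrow{\,2\,}\cA(M)\to\overline M_c\to0
$$
is $\Phi\mapsto\int_c(u^2+\alpha\vartheta)\Phi$. Here $\alpha$ is a character of $Z$ that is defined modulo $4$ if $n$ is odd, and modulo $8$ if $n=2$.
\end{lem}
\begin{proof}
The integral maps $\mu_{2^\infty}\times M$ to $\mathcal E=\mu_{2^\infty}\times\Z_{(2)}$, which inherits an action of $\cK$. Let $\omega\in H^2(\cK,\F_2)$ be the extension class of the complex $\mathcal E\otimes^L\F_2$. By freeness,
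$$
\mathrm{Ext}^2_{\F_2[\cK^0]}(\overline M_c,\F_2)=\mathrm{Ext}^2_{\F_2[\cK]}(\overline M,\F_2).
$$
Under this identification the class of our sequence is $\omega\circ\int$. So is multiplication by $\omega$ followed by the integral on $\overline M_c$. Hence the double coboundary is $\int_c\omega\Phi$.

It remains to find $\omega$. The group $\Delta$ acts trivially on $\mathcal E$. For $b\in Z$, a square root of $b[1]/[1]$ is $i^{w(b)}[(b^{-2}-1)/2]$, where $w(b)\in\{0,1\}$ lifts $(u+\epsilon)(b)$. Its coboundary is $(-1)^{w(b)w(b')}$. Thus $\omega|_Z=(u+\epsilon)^2=u^2$, and $\omega=u^2+\alpha\vartheta$ for some $\alpha$. If $n$ is odd and $b\equiv1\pmod4$, then $\mathcal E$ splits under $b$ and $T_n$, so $\alpha(b)=0$. If $n=2$ and $b\equiv1\pmod8$, then $(-1)^{\alpha(b)}=\zeta_8^{(b^{-2}-1)/2}=1$.
\end{proof}

Suppose that $F$ lies in $\cO$, or in the group of units of $Y_1(N)$. Suppose that in this group $\sigma F/F=h_\sigma^2$ for $\sigma\in\Delta$, and $T_nF/F=h^2$. The double coboundary of $F$ is
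\begin{equation}\label{eq:o}
o_n(F)=\Big[\frac{h_\sigma\cdot\sigma h_{\sigma'}}{h_{\sigma\sigma'}}\Big]+\vartheta\cdot\Big(\sigma\mapsto\frac{h_\sigma\cdot\sigma h}{h\cdot T_nh_\sigma}\Big)\in H^2(\Delta,\F_2)\oplus\vartheta H^1(\Delta,\F_2).
\end{equation}
A class $\Phi\in H^t(\cK,\overline\cF_0)$ restricts on $Z$ to an element of $H^t(P,(\overline\cF_0)_c)=(\overline\cF_0)_Z$. Let $\Phi_0\in\cF_0$ represent it. We call $F=\Theta(\Phi_0)$ \emph{the unit of $\Phi$}. Its class in $\cO/\cO^2$ is well defined and is fixed by $\Delta$ and $T_n$. Evaluation on the fundamental class of $P$ commutes with coboundaries. So by Lemma \ref{lem:sign},
\begin{equation}\label{eq:res}
\textstyle\int\Phi_0\equiv\Res\br\Phi \pmod 2,\qquad o_n(F)=\Res\big((u^2+\alpha\vartheta)\br\Phi\big).
\end{equation}
All of this remains true if a factor $\F_p^\times$ of $\Delta$ is omitted.

Let $\partial1\in H^1(\cK,\overline\cS_0)$ be the class of the extension $\overline\cS\to\F_2$ given by evaluation at $0$. Put $\rho=1+\br{\partial1}$ and $\zeta_p=\sum_{q\neq p}\chi_p(q)v_q$.

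\begin{lem}\label{lem:rho}
Modulo terms of $\Delta$-degree at least $3$,
$$
\rho=\Big(1+\frac\epsilon u\Big)\prod_p\Big(1+v_p\Big(\frac{s_p}{u^2}+\frac{(\epsilon_pu+\zeta_p)y_p}{u^4}\Big)\Big).
$$
In particular, a term of $\Delta$-degree $j\leq2$ has $P$-degree at most $j+1$ in $\rho$, and at most $j$ in $(u+\epsilon)\rho$.
\end{lem}
\begin{proof}
We may replace the classifying space of $\cK^0$ by a large finite skeleton. Then $u$ is nilpotent on the cohomology of $\overline\cS_0$. So evaluation at $0$ becomes an isomorphism on cohomology after inverting $u$. In the complex $C^*(\cK^0,\overline\cS)[u^{\pm1}]$, with differential $d+(1+c)u$, the preimage of $1$ is $\sum\varphi_ju^{-j}$. Here $\varphi_0=1_{\Z_N}$, and for $j\geq1$ we have $\varphi_j\in C^j(\cK^0,\overline\cS_0)$ and $(1+c)\varphi_j=d\varphi_{j-1}$. Thus $\varphi_j$ represents $u^{j-1}\partial1$, and $\rho$ is the integral of this preimage. This description is compatible with cup products. So $\rho=\prod\rho_p$, where $\rho_p$ is attached in the same way to $\cS_p$.

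Map the functions in $\overline\cS_p$ that vanish at $0$ to $\F_2[\F_p^\times]$, by summing over $p^\Z$. This gives $\rho_p=1+v_p\br{\mathbf 1}$, where $\mathbf 1$ is the constant function on $\F_p^\times$. By Gauss's lemma,
$$
\br{\mathbf 1}=\epsilon_pu^{-1}+(s_p+\zeta_p)u^{-2}+\cdots.
$$
The generator of $H^2(\F_p^\times,\F_2)$ is the Chern class of a character of finite order, so it pulls back to $u^2+y_p$. It kills $\mathbf 1$, because $\F_2[\F_p^\times]$ is acyclic. Hence $(u^2+y_p)\br{\mathbf 1}$ has no negative powers of $u$, and
\begin{equation}\label{eq:gauss}
\br{\mathbf 1}=(\epsilon_pu+\zeta_p+s_p)/(u^2+y_p).
\end{equation}
As $v_p^2=0$, it remains to show that $\prod_p(1+\epsilon_pv_p/u)(1+v_p\zeta_p/u^2)=1+\epsilon/u$. Put $x_p=\epsilon_pv_p/u$. By quadratic reciprocity the left side is $\prod_p(1+x_p)\prod_{p<q}(1+x_px_q)$. This equals $1+\sum x_p$ by induction, since $(1+X)(1+x)(1+xX)=1+X+x$ when $x^2=X^2=0$.
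\end{proof}

\section{The index of an Eisenstein ideal}\label{sec:index}

In this section forms have weight $2$ and rational coefficients, and ``integral'' means $2$-integral. A form is \emph{almost integral} if all of its non-constant coefficients are integral. Put
$$
E_L=\sum_{d\mid L}\mu(d)\,d\,\Big(-\frac1{24}+\sum_{m\geq1}\sigma(m)\q^{dm}\Big).
$$
This is the Eisenstein series with the eigenvalues given by $I_L$. Its constant term is $\pm\varphi(L)/24$, and $w_dE_L=\mu(d)E_L$. For odd $d$ the involution $w_d$ preserves integrality, as in the proof of Lemma \ref{lem:theta}. Note that $E_2$ denotes the form of level $2$; it has constant term $\frac1{24}$.

\begin{lem}\label{lem:const}
Let $g\in M_2(\Gamma_0(L))$ be almost integral, with constant term $a$. Then $4\gcd(2,L)\,a$ is integral. For odd $d\mid L$, the constant term of $w_dg$ is congruent to $da$ modulo $\Z_{(2)}$.
\end{lem}
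\begin{proof}
Let $r\equiv3\pmod8$ be a prime not dividing $L$. The form $g(z)-g(rz)$ is integral, and its image under $w_r$ has constant term $(r-r^{-1})a$. So $8a$ is integral. Hence $g-24aE_2$ is integral, and applying $w_d$ gives the last assertion.

Suppose that $L$ is odd and $4a$ is not integral. Then $g/a\equiv1\pmod8$, so $(12E_3-g/a)/4$ is an integral form of odd level. Modulo $2$ it has the same expansion as the weight $3$ form
$$
\eta(3z)^9/\eta(z)^3=\sum_{m\geq1}\q^m\sum_{d\mid m}\leg{m/d}3d^2 .
$$
So this eta quotient is divisible by the Hasse invariant. That is impossible, because it has no zeros in characteristic $2$ outside the cusps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
The odd part of the index is that of the numerator of $\varphi(L)/24$, by \cite[Theorems 1.3 and 1.4]{Yoo2}. By the duality between $\T(L)$ and cusp forms, $2^j$ divides the index if and only if $2^{-j}E_L$ differs by a cusp form from an almost integral form $g$. Let $a$ be the constant term of $2^{-j}E_L$. We show that such a $g$ exists if and only if $ha$ is integral.

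If $g$ exists, then $w_pg$ has constant term $-a$. By Lemma \ref{lem:const}, $ha$ is integral.

Conversely, let $ha$ be integral. There is an almost integral form $g_0$ of level $L$ with constant term $a$. If $L$ is even, take $24aE_2$. If $L$ is odd and $h=4$, take a multiple of $E_p$ for some $p\mid L$. If $L$ is odd and $h=2$, choose $p\mid L$ with $p\equiv1\pmod4$. Mazur's formula for the index at level $p$ gives an almost integral form whose constant term has valuation $-1$, and we take a multiple of it.

By Lemma \ref{lem:const} and $w_2E_2=-E_2$, the form $2^{-j}E_L-g_0$ has integral residues at all cusps. On the Deligne--Rapoport model over $\Z_{(2)}$, every integral vector of sum zero is the vector of residues of a section of the dualizing sheaf with simple poles at the cusps. Such a section has an integral expansion at $\infty$. Adding the appropriate section to $g_0$ gives $g$.
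\end{proof}

\section{Multiplicity one}\label{sec:multi}

\subsection{The upper bound}
Let $L\in\{N,2N\}$, and let $x\in J_1(L)[2]$ be defined over a number field $E$. Represent $x$ by a function $F$ over $E$ with leading coefficient $1$. For a finite place $v$, the Tate curve maps the spectrum of the principal ideal domain $\cO_{E,v}[[\q]]\otimes\Q$ to $X_1(L)$. So $F$ is a square in its fraction field times a series $F_v\in1+\q\,\cO_{E,v}[[\q]]$. For our fixed place above $2$, put
$$
D(x)=\Big(\q\frac{d}{d\q}\log F_v \bmod v\Big)=\sum_{m\geq1}a_m(x)\q^m\in\overline\F_2[[\q]].
$$
We have $a_{2m}=a_m^2$, as for any logarithmic derivative in characteristic $2$. On points fixed by $\Delta$, the map $D$ commutes with the usual action of the Hecke operators on expansions. If $L=N$, then $D(x)$ is a cusp form modulo $2$, because the reduction of a suitable multiple of $F$ has an even divisor.

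We use the unbounded denominators theorem \cite[Theorem 1.0.1]{CDT25} in the following form. A holomorphic modular form of integral weight on a subgroup of finite index of $\mathrm{SL}_2(\Z)$, with expansion in $\Z[[\q]]$, is modular for a congruence subgroup.

\begin{prop}\label{prop:qexp}
Suppose that $D(\sigma x)=0$ for all $\sigma\in\mathrm{Gal}(\overline\Q/\Q)$. If $L=2N$, then $x$ is killed by a power of $U_2$. If $L=N$, then $x$ is killed by a power of $T_2$, and $x=0$ if $x$ is defined over $\Q(\mu_N)$.
\end{prop}
\begin{proof}
Let $L=2N$, and let $v\mid2$ have uniformizer $\pi$. The series $F_v$ is a square modulo $\pi$, so we may assume $F_v\equiv1\pmod\pi$. We have $(U_2F_v)(\q^2)=F_v(\q)F_v(-\q)$. Hence $F_v\equiv1\pmod{\pi^i}$ implies $U_2F_v\equiv1\pmod{\pi^{i+1}}$. Every element of $1+4\q\,\cO_{E,v}[[\q]]$ is a square, for every $v$. So after replacing $x$ by $U_2^jx$ we may assume that all $F_v$ are squares. If $2$ is unramified in $E$, then $j=1$ suffices. We show that now $x=0$.

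Choose a modular form $h\neq0$ over $E$ such that $h^2F$ is holomorphic with integral coefficients, and put $g=h\sqrt F\in E[[\q]]$. Each ring $\cO_{E,v}[[\q]]$ is normal, so $g$ has integral coefficients. Every Galois conjugate of $g$ is a modular form on a subgroup of index at most $2$ in $\Gamma_1(L)$. Apply the unbounded denominators theorem to the traces of $\lambda g$ for $\lambda\in\cO_E$. It follows that the kernel of $x:\overline\Gamma_1(L)\to\F_2$ is a congruence subgroup. Its cusp widths divide $L$, so it contains $\Gamma(L)$ by Wohlfahrt's theorem \cite{Wo64}. It also contains $T$. Hence $x=0$.

For $L=N$, apply this to $\alpha^*x$. By \eqref{eq:deg} we get $\alpha^*T_2^jx+\beta^*\br2T_2^{j-1}x=0$. The map $\alpha^*+\beta^*:J_1(N)^2\to J_1(2N)$ is injective \cite[Theorem 4.1]{R84}. So $T_2^{j-1}x=0$.
\end{proof}

Now let $x$ lie in $V$ or in $J_0(2N)[\m_1]$. By the Eichler--Shimura relation, the square of every Galois element acts trivially on these modules. So the action factors through $(\Z/8\Z)^\times\times G$. Inertia at $2$ does not change $D$, and a Frobenius at $2$ squares its coefficients. Hence $a_1(\sigma x)$ depends only on the image of $\sigma$ in $G$, and $a_1(\phi_2\sigma x)=a_1(\sigma x)^2$. In particular $a_1(x)\in\F_4$, and the Hecke eigenvalues give
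\begin{equation}\label{eq:D}
D(x)=a_1(x)\,h_N+a_1(x)^2\,h_N^2 .
\end{equation}
Fix a linear map $\mathrm{pr}:\F_4\to\F_2$ with $\mathrm{pr}(1)=1$, and define
$$
f_x:G\to\F_2,\qquad f_x(\sigma)=\mathrm{pr}(a_1(\sigma x)).
$$
The map $\lambda\mapsto(\mathrm{pr}\,\lambda,\mathrm{pr}\,\lambda^2)$ is injective, so $f_x$ determines every $D(\sigma x)$. The second Hecke operator translates $f_x$ by $\phi_2$.

\begin{prop}\label{prop:upper}
The map $x\mapsto f_x$ induces injections
$$
J_0(2N)[\m_1]\hookrightarrow B^\vee,\qquad J_0(N)[\m]/\Sigma_N\hookrightarrow B^\vee,\qquad V/\Sigma_N\hookrightarrow A^\vee .
$$
The operator $T_2$ is bijective on $V$. If $t=2$ and $N$ is not split, then the image of $V$ lies in $B^\vee$.
\end{prop}
\begin{proof}
Let $\tau$ be an inertia element at $p$. Then $(\tau-1)x$ lies in the toric part at $p$ \cite{Gr72}, on which Frobenius acts by $pU_p$ \cite[Propositions 3.7 and 3.8]{R90}. Hence $(\mathrm{Frob}_p-1)(\tau-1)x=0$, and $f_x\in A^\vee$. If $x$ is fixed by the second Hecke operator, then $f_x\in B^\vee$.

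Suppose that $V[T_2]\neq0$. As Galois acts through a $2$-group, $V[T_2]$ contains a rational point of order $2$. The closure over $\Z_2$ of the group it generates is $\Z/2\Z$ or $\mu_2$. On the special fibre of either one, the sum of Frobenius and Verschiebung is nonzero. This contradicts the Eichler--Shimura relation. So $T_2$ is bijective on $V$.

The kernels are now given by Proposition \ref{prop:qexp} and \S\ref{sec:hecke}. In the last case of the statement, $D(\sigma x)$ is a cusp form and $H^2$ is not. So $a_1(\sigma x)\in\F_2$ by Lemma \ref{lem:theta}, which means that $f_x\in B^\vee$.
\end{proof}

\subsection{A family of modular units}
We assume $t\geq2$ until the proof of Corollary \ref{cor:one}. Define a character $[\ ]_p:\Q_p^\times\to G$ by $[x]_p=\tau_p^{\chi_p(x)}$ on units and $[p]_p=\phi_p$. Then $\prod_p[b]_p=1$ for $b\in P$, and $\prod_p[2]_p=\phi_2$. Put
$$
\ell_p(x)=[x]_p-1\in A,\qquad \ell_p^*(x)=\ell_p\big((-1)^{\mathrm{val}_p(x)}x\big).
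$$
By the relations in $A$, we have $\ell_p(x)\ell_p(y)=0$, and $\ell_p$ is additive.

Let $(\Q_p^\times)^2$ act on $A$-valued functions as in \S\ref{sec:siegel}, twisted by $[ad]_p$. Let $\Phi_p$ be the coboundary of the pair of functions
$$
\big([x]_p\,1_{\Z_p}(x),\ \ \ell_p^*(y)\,1_{\Z_p}(y)\big)
$$
on $\Q_p^\times$. Both components of $\Phi_p(a,d)$ are constant near $0$, and $\Phi_p'(a,d)(0)=\ell_p(d)$. The integral of $\Phi_p''(a,d)$ is additive in $d$. It is $\ell_p(d)$ for a unit $d$. For $d=p$ it is $\ell_p^*(p)+\ell_p(-1)=\ell_p(p)$, by Wilson's theorem. So $\Phi_p$ is a $1$-cocycle with values in $\overline\cF_p\otimes A$. We put
$$
\Phi=\textstyle\bigcup_p\Phi_p\in Z^t\big((\Q_N^\times)^2,\overline\cF\otimes A\big).
$$
Let $f\in A^\vee$. \emph{Whenever $n=2$, we assume that $f\in B^\vee$.} Then $f(\Phi)$ is a cocycle on $\cK$ with values in the untwisted module $\overline\cF$.

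Suppose that $f$ has degree $t-1$. Then there is a unique $\tau\neq1$ in $G$ such that $f(\prod_{i<t}(\sigma_i-1))=1$ exactly when $\sigma_1,\dots,\sigma_{t-1},\tau$ is a basis of $G$. The relations in $A$ force $\br{\tau_p,\phi_p}$ to have a cyclic image in $G/\tau$. Likewise $\phi_2\in\br\tau$ if $f\in B^\vee$. Write $[x]_p=\gamma_p^{\lambda_p(x)}$ in $G/\tau$, where $\gamma_p$ generates the image and $\lambda_p=0$ if $\gamma_p=1$.

The $\gamma_p$ generate $G/\tau$. So there is exactly one nonempty set $C$ of primes with $\prod_{p\in C}\gamma_p=1$. For $b\in P$ and for $b=n$, there is therefore $\kappa(b)\in\F_2$ such that
\begin{equation}\label{eq:kappa}
\lambda_p(b)=\kappa(b)\ \text{ for }p\in C,\qquad\lambda_p(b)=0\ \text{ for }p\notin C.
\end{equation}
On units, $\lambda_p=\chi_p$ if $\tau_p\neq\tau$, and $\lambda_p=0$ if $\tau_p=\tau$. If $N=pq$, let $m_p\chi_p+m_q\chi_q$ be the character with kernel $\br\tau$. Then
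\begin{equation}\label{eq:kappa2}
\kappa(p)=m_q\chi_q(p),\quad\kappa(q)=m_p\chi_p(q),\quad\text{and for } f\in B^\vee,\quad\kappa(2)=m_p\chi_p(2)=m_q\chi_q(2).
\end{equation}

\begin{prop}\label{prop:ob}
Let $\deg f\leq t-1$. Then $f(\Phi)$ has values in $\overline\cF_{00}$, and $\Res\br{f(\Phi)}=0$. Its unit $F$ satisfies $o_n(F)=0$, except possibly when $\deg f=t-1$ and one of the following holds.
\begin{enumerate}
\item $t=\#C=3$. Then $o_n(F)=\kappa(n)\,\vartheta\,\det\big(\epsilon_p,\ \kappa(p),\ s_p\big)_{p\mid N}$.
\item $t=2$. Then, with $\nu=\epsilon_qs_p+\epsilon_ps_q$,
$$
o_n(F)=\kappa(n)\,\vartheta\,\nu+\big(\epsilon_p\kappa(q)+\epsilon_q\kappa(p)\big)(y_p+y_q).
$$
\end{enumerate}
\end{prop}
\begin{proof}
We work modulo $I^t$. Each $\Phi_p''$ has values in $I$, so $\Phi''=0$. Write $\Phi_p'=d1_{\Z_p}+\Psi_p$, where $\Psi_p=d(\ell_p1_{\Z_p})$. The cocycle $\Psi_p$ has values in $I$, and its value at $0$ is $\ell_p(a)$. Since $\bigcup\Psi_p=0$, a telescoping sum gives
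$$
\Phi'=d\Big(\sum_p\ \bigcup_{q<p}\Psi_q\cup1_{\Z_p}\cup\bigcup_{q>p}\Phi_q'\Big).
$$
Evaluating the inner cochain at $0$, we find that in $H^t(\cK,\overline\cS_0)$,
\begin{equation}\label{eq:R0}
f(\Phi)'=\partial1\cup R,\qquad R=f\Big(\sum_p\prod_{q<p}\ell_q(a)\prod_{q>p}\ell_q(d)\Big).
\end{equation}
So $\br{f(\Phi)}$ is the part of $\rho R$ with negative powers of $u$. If $\deg f<t-1$, then $R=0$ and we are done.

Let $\deg f=t-1$. Then $R=\sum_{p\in C}\prod_{q<p}\lambda_q(a)\prod_{q>p}\lambda_q(d)$. Put $\kappa=\sum\kappa(p)v_p$. Put $\xi_p=s_p+\epsilon_pu$ if $\tau_p\neq\tau$, and $\xi_p=0$ otherwise. By \eqref{eq:kappa}, we have $\lambda_p(a)=\lambda_p(d)=\xi_p$ for $p\notin C$. For $p\in C$, we have $\lambda_p(a)=\xi_p+\kappa$ and $\lambda_p(d)=\xi_p+\kappa+\kappa(n)\vartheta$. Let $S_j$ be the elementary symmetric polynomial of degree $\#C-j$ in the $\xi_p$ with $p\in C$. As $\kappa^2=\vartheta^2=0$, expansion gives
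\begin{equation}\label{eq:R}
R=\big(S_1+\kappa(n)\,\vartheta\,(S_2+\kappa S_3)\big)\prod_{p\notin C}\xi_p .
\end{equation}

On $Z$, the series $\rho R$ has $P$-degree at most $1$. So $\Res\br{f(\Phi)}=0$. By \eqref{eq:res},
$$
o_n(F)=\Res\big((u^2+\alpha\vartheta)\rho R\big).
$$
A term that contributes has either $\Delta$-degree $2$ and no factor $\vartheta$, or $\Delta$-degree $1$ and a factor $\vartheta$. By Lemma \ref{lem:rho} and \eqref{eq:R}, its $P$-degree is at most $3$. This settles the case $t\geq4$.

Let $t=3$. The term $\kappa(n)\vartheta\kappa$ occurs in $R$ only if $\#C=3$. It pairs with the term $u^{-1}\epsilon\sum v_ps_p$ of $u^2\rho$ and gives the determinant. Any other term of $P$-degree $3$ takes all of its $\Delta$-degree from $\rho$. So it is a multiple of the coefficient $R_0$ of $u^2$ in $R$, and we must show that $R_0=0$.

Let $Q=\{q:\epsilon_q=1,\ \tau_q\neq\tau\}$. Modulo $2$, $R_0$ is the number of $p\in C$ such that the other two primes lie in $Q$. So we may assume that $N=pqr$ with $q,r\in Q$. If $\tau=\tau_p$, then cyclicity gives $\chi_q(r)=\chi_r(q)=0$, contrary to reciprocity. So $\tau\neq\tau_p$. Attach to each prime $l\mid N$ the vector $w_l=(1_C(l),\kappa(l))\in\F_2^2$. By \eqref{eq:kappa} and reciprocity, $\det(w_l,w_{l'})=\epsilon_l\epsilon_{l'}$ for $l\neq l'$. Hence $w_q,w_r$ is a basis, and $w_p=\epsilon_p(w_q+w_r)$. If $\epsilon_p=0$, then $p\notin C$ and $R_0=0$. If $\epsilon_p=1$, then $\#C=2$ and again $R_0=0$.

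Let $t=2$. Then $R=m_p(s_p+\epsilon_pu)+m_q(s_q+\epsilon_qu)+\kappa(n)\vartheta$. By Lemma \ref{lem:rho} and reciprocity, the coefficient of $v_pv_q$ in $u^2\rho$ is
$$
\nu\,u^{-1}+\big(s_ps_q+\chi_q(p)y_p+\chi_p(q)y_q\big)u^{-2}+\cdots.
$$
Multiplying by $R$ and using \eqref{eq:kappa2}, we get the stated value for $\Res(u^2\rho R)$.

It remains to see that $\alpha$ contributes nothing. For the character $u+\epsilon$ this follows from Lemma \ref{lem:rho}. If $n=2$, we must also consider the character $\chi_p(2)v_p+\chi_q(2)v_q$. Modulo $\vartheta$, the coefficient of $u^{-1}v_p$ in $\rho R$ is $m_q\nu$, and that of $u^{-1}v_q$ is $m_p\nu$. So the contribution is $(m_p\chi_p(2)+m_q\chi_q(2))\vartheta\nu$, which vanishes by \eqref{eq:kappa2}.
\end{proof}

Every nonzero ideal of $\F_2[G]$ contains $\prod_p(\tau_p-1)$. So $A^\vee$ has elements of degree $t$ only if $N$ is split, and $B^\vee$ has them only if moreover $\phi_2=1$. For split $N$, let $f_0$ be the coefficient of $\prod_p(\tau_p-1)$ in the basis of products of the elements $\tau_p-1$. By reciprocity, at most one prime divisor of a split $N$ is $3$ modulo $4$.

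\begin{lem}\label{lem:top}
Let $N$ be split and $p\equiv1\pmod4$. Omit the factor $\F_p^\times$ from $\Delta$. Then $f_0(\Phi)$ has values in $\overline\cF_0$, and $\Res\br{f_0(\Phi)}=0$. If $N$ has a second prime divisor $p'\equiv1\pmod4$, then the unit of $f_0(\Phi)$ has $o_n=0$ on this subgroup.
\end{lem}
\begin{proof}
Extend each $\chi_q$ to $\Q_q^\times$ by $\chi_q(q)=0$. All the twists are trivial on $\cK$. So $f_0(\Phi)=\bigcup X_q$, where $X_q$ is the coboundary of $(\chi_q1_{\Z_q},\chi_q^*1_{\Z_q})$ and $\chi_q^*=\chi_q+\epsilon_q\mathrm{val}_q$. By Wilson's theorem, $\int X_q=s_q+\epsilon_q(u+v_q)$.

On our subgroup, the unit parts of $a$ and $d$ at $p$ lie in the group $Y\subset\F_p^\times$ of squares. So the values of $X_p$ vanish at $0$, and $\br{f_0(\Phi)}$ is the negative part of $\br{X_p}\prod_{q\neq p}\int X_q$.

Fix a non-square unit $\sigma$, and define $\varpi:\overline\cS_p\to\F_2[Y]$ by
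$$
(\varpi\varphi)(y)=\sum_{i\in\Z}\big(\varphi(p^iy)+\varphi(p^i\sigma y)\big).
$$
On the functions $\Psi\in\overline\cF_p$ that vanish at $0$, the map $\Psi\mapsto(\varpi\Psi',\varpi\Psi'')$ is equivariant, and it turns $\int$ into the sum of all values. It sends $X_p$ to $(\mathrm{val}_p(a)\mathbf 1,\mathrm{val}_p(d)\mathbf 1)$. Let $\chi$ be the quadratic character of $Y$. The proof of \eqref{eq:gauss}, applied to $Y$, gives
$$
u^2\br{X_p}=\mathrm{val}_p(a)\big(\tfrac{p-1}4u+\chi(a)\big)+\mathrm{val}_p(d)\big(\tfrac{p-1}4u+\chi(d)\big),
$$
where the characters are restricted to $\cK^0$. Since $a=d$ on $P$, the right side is $\vartheta$ times terms of $P$-degree at most $1$. Hence $\br{f_0(\Phi)}$ is divisible by $\vartheta$ and has no term divisible by $v_pv_{p'}$. Now apply \eqref{eq:res}.
\end{proof}

By linearity we have attached a unit $F_f\in\cO/\cO^2$ to every $f\in A^\vee$. Call $f$ \emph{admissible} unless $t=2$, $N$ is not split and $f\notin B^\vee$. Every $f_x$ is admissible, by Proposition \ref{prop:upper}.

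\begin{prop}\label{prop:unit}
Let $f$ be admissible. Then $F_f$ has a representative that is a unit on $Y_1(N)$ with an even divisor. The corresponding point $\tilde x_f\in J_1(N)[2]$ is fixed by $\Delta$, $W_p$ and $U_p$, and is killed by $T_r$ for $r\nmid2N$. The operator $T_2$ translates $f$ by $\phi_2$. The conjugates of $\tilde x_f$ satisfy \eqref{eq:D}, and
$$
\mathrm{pr}(a_1(\sigma\tilde x_f))=f(\sigma\upsilon_0)
$$
for an element $\upsilon_0\in1+I$ that does not depend on $f$.
\end{prop}
\begin{proof}
For $\Psi\in\cF$ put $\hat\Psi(x,k)=\int\Psi(x,y)e(ky)\,dy$ and
$$
\mathcal W(\Psi)=-\sum_{x,k\in\Z[1/N]_{>0}}x\,\hat\Psi(x,k)\,\q^{xk}.
$$
This map is invariant under $P$, and $d\in\Z_N^\times=\mathrm{Gal}(\Q(\mu_{N^\infty})/\Q)$ acts on its coefficients as $(1,d)$ acts on $\Psi$. By the product expansion, $\mathcal W((1+c)\Psi)$ is the non-constant part of $\q\frac d{d\q}\log\Theta(\Psi)$.

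Now let $\Psi\in(\overline\cF\otimes A)_P$ be the class of $\Phi|_P$. Modulo $2$, the non-constant part of the logarithmic derivative of $F_f$ is $f(\mathcal W\Psi)$. Since $\Phi$ is a cocycle on the whole torus for the twisted action, the untwisted action of $(a,d)$ multiplies $\Psi$ by $\prod_p[ad]_p$.

Let $\upsilon\in A\otimes\overline\F_2$ be the coefficient of $\q$ in $\mathcal W\Psi$, at our fixed place. Applying $\sigma$ before reducing gives $\sigma\upsilon$, where $\sigma$ is viewed in $G$. So Frobenius multiplies $\upsilon$ by $\phi_2$, and $\upsilon\in A\otimes\F_4$. Modulo $I$, the class $\Psi$ is that of $1_{\Z_N^\times\times\Z_N}$, so $\upsilon\equiv1$. Put $\upsilon_0=\mathrm{pr}(\upsilon)$.

Modulo $2$, the coefficient of $\q^m$ in $\mathcal W\Psi$ is the sum of the first coefficients of $\mathcal W((j^{-1},m/j)\Psi)$, over the divisors $j$ of $m$ prime to $2N$. Each term equals $\prod_p[m]_p\,\upsilon$. Therefore
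$$
\mathcal W\Psi=\upsilon\,h_N+\phi_2\upsilon\,h_N^2 .
$$

By \eqref{eq:res}, Proposition \ref{prop:ob} and Lemma \ref{lem:top}, we have $\ord F_f\in\frac16\Z_{(2)}$. We multiply $F_f$ by the power of $g_{(0,2/N)}^2$ that makes this order $0$. Then $F_f$ is fixed by $T$, and so by $\Gamma_1(N)$. At each place above $2$, its logarithmic derivative reduces to a form $\lambda h_N+\lambda^2h_N^2$, and $\lambda\in\F_2$ if $f\in B^\vee$. By Lemma \ref{lem:theta} and admissibility, this form is fixed by $\Delta$ and by all $W_p$. These operators permute the cusps transitively. So the form is cuspidal, and $F_f$ has an even divisor.

Cuspidal points of $J_1(N)$ are defined over $\Q(\mu_N)$. By Proposition \ref{prop:qexp}, the remaining assertions may be checked on the series $D(\sigma\tilde x_f)$, where they are clear.
\end{proof}

The automorphism $f\mapsto f(\,\cdot\,\upsilon_0)$ of $A^\vee$ preserves $B^\vee$, the degree and the element $\tau$. From now on we reindex the points by it, so that $\mathrm{pr}(a_1(\sigma\tilde x_f))=f(\sigma)$. We write $o_n(f)$ for the class \eqref{eq:o} of the corresponding unit on $Y_1(N)$. We keep the name $f_0$ for the index of the unit in Lemma \ref{lem:top}.

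Note that \emph{each $x\in V$ pulls back to $\tilde x_f$ with $f=f_x$}. Indeed, the difference is killed by a power of $T_2$, by Proposition \ref{prop:qexp}. On the other hand, $T_2$ is bijective on $V$ and on the group of all $\tilde x_f$.

\subsection{Descent to $X_0(N)$}

\begin{lem}\label{lem:inv}
Let $N$ be split and $1<d\mid N$. Assume that $d=N$, or that all $p\mid N$ are $1$ modulo $4$. For every $b_0\in(\Z/d\Z)^\times$ there is an integer matrix $W=\mat{da}{b}{Nk}{-da}$ of determinant $d$ with $b\equiv\pm b_0\pmod d$. For two such matrices, $WW'/d$ lies in $\Gamma_0(N)$. Its upper left entry is $-b/b'$ modulo $d$, and is $\pm1$ modulo each prime dividing $N/d$.
\end{lem}
\begin{proof}
Choose a prime $b\nmid2N$ with $b\equiv\pm b_0\pmod d$ and $\leg{-d}b=1$. Then solve $da^2\equiv-1$ modulo $bN/d$. The rest is matrix multiplication.
\end{proof}

\begin{cor}\label{cor:top}
If $N$ is split and has two prime divisors $p,p'\equiv1\pmod4$, then $o_n(f_0)=0$.
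\end{cor}
\begin{proof}
By Lemma \ref{lem:top}, applied to both primes, $o_n(f_0)$ is a multiple of $s_ps_{p'}$. The group $\overline\Delta\rtimes\br{W_N}$ fixes $\tilde x_{f_0}$. So its lifts to the corresponding \'etale double cover of $X_1(N)$ form a central extension. Over $\overline\Delta$, this extension is given by the first term of \eqref{eq:o}.

By Lemma \ref{lem:inv}, each element of $\overline\Delta W_N$ is an involution with a fixed point. Hence its lifts are involutions. So the extension of $\overline\Delta$ is inverted by an automorphism, and it is abelian. This excludes $s_ps_{p'}$.
\end{proof}

\begin{prop}\label{prop:descent}
Let $f$ be admissible. Then $\tilde x_f$ is the pullback of a point $x\in J_0(N)[2]$ if and only if $o_n(f)$ vanishes on $\Delta$. In that case $o_n(f)=\vartheta\cdot(T_n-1)x$, where $(T_n-1)x\in\Sigma_N$.
\end{prop}
\begin{proof}
Let $F$ be the unit of $\tilde x_f$. The formula $(-1)^{x(\gamma)}=\gamma\sqrt F/(h_\gamma\sqrt F)$ matches the extensions $x$ of $\tilde x_f$ to $\overline\Gamma_0(N)$ with the choices of signs that make $h_\sigma$ a cocycle on $\overline\Delta$. Then $T_nx$ corresponds to $(T_nF,T_nh_\sigma)$. This gives the necessity and the last assertion.

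Now assume that $o_n(f)$ vanishes on $\Delta$. Let $\bar o\in H^2(\overline\Delta,\F_2)$ be the obstruction to extending $\tilde x_f$; its inflation to $\Delta$ is zero. Every extension kills the parabolic elements, because these lie in $\overline\Gamma_1(N)$.

If some $p$ is $3$ modulo $4$, then $\Delta\to\overline\Delta$ splits. So $\bar o=0$. As there are no elliptic elements of order $2$, we are done.

Suppose from now on that all $p$ are $1$ modulo $4$. Then $\bar o$ is either $0$ or the class of the extension $\Delta\to\overline\Delta$. The latter is nonzero on an elliptic element of order $2$, whereas $\bar o$ dies on $\overline\Gamma_0(N)$. So an extension $x$ exists. We must find one that kills the elliptic elements of order $2$. By linearity, the following three cases suffice.

\emph{Case 1: $N$ is split and some $p_0\mid N$ is $5$ modulo $8$.}
Since $\tilde x_f$ is fixed by $W_p$, the class $\omega_p=(1+w_p)x$ is a character of $\overline\Delta$. The Atkin--Lehner involutions fix such characters, so $(1+w_d)x=\sum_{p\mid d}\omega_p$. For $W,W'$ as in Lemma \ref{lem:inv}, conjugation by $W$ inverts $WW'/d$. So $(1+w_d)x$ kills this element. Hence $(1+w_d)x$ kills $\tau_q$ for every $q\mid d$. Taking $d=q$ and $d=pq$, we get $\omega_p=0$ for all $p$.

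The $w_d$ permute the elliptic points of order $2$ transitively. So $x$ is constant on them. Hence $x$ or $x+\chi_{p_0}$ has the required property.

\emph{Case 2: $\deg f\leq t-1$, and $f\in B^\vee$ if $t=2$.}
Take the Koszul complex of $P$ acting on $\cA(M)$, placed in degrees $[-t,0]$. Divide it by the copies of $\mu_{2^\infty}$ in negative degrees, and apply $\otimes^L\F_2$. Call the result $\cQ(M)$. There is an exact sequence
$$
H^{i+1}(\overline K,\F_2)\to H^i(\overline K,\cQ(M))\to H^{i+t}(K\times P,\overline M)\to H^{i+2}(\overline K,\F_2).
$$
The last map is the double coboundary followed by evaluation on the fundamental class of $P$. The map $\Theta$ sends $\cQ(\cF_{00})$ to $\cU\otimes^L\F_2=\F_2[1]$, compatibly with $\overline\Gamma_0(N)$.

Let $\cG$ be the kernel of $\cF_{00}\to\cS_0$. For $r_1\notin\Z$, the leading term of $g_r$ in $\cU$ depends only on $r_1$. So the units in $\Theta(\cG)$ have leading term $1$. Thus taking the leading term defines a map $\cA(\cS_0)\to\cU$, which is equivariant for $T$ and $P$ and is the identity on $\mu_{2^\infty}$.

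We claim that $\partial1$ lifts to a class $\tilde\partial\in H^{1-t}(\overline K,\cQ(\cS_0))$. The obstruction lies in $H^{3-t}(\overline K,\F_2)$, so it has degree at most $1$. On $\Delta$ it is $\Res(u^2\rho)$, which vanishes by Lemma \ref{lem:rho} because $\epsilon=0$. On $T$ it vanishes because of the leading term map. Since $\Delta$ and $T$ generate $\overline K$, the claim follows.

By \eqref{eq:R}, on $K\times P$ the class $R$ is a polynomial of degree $t-1$ in the $s_p$. So it comes from a class $\overline R\in H^{t-1}(\overline K,\F_2)$. On an elliptic element of order $2$ we have $s_p=\chi_p(2)$. So $\overline R$ vanishes on all such elements or on none. For $t=2$ it vanishes, by \eqref{eq:kappa2}. For $t\geq3$, let $\omega$ be the class of the extension $K\to\overline K$, and let $\mathrm{sgn}=\psi^2\in H^1(\overline K,\F_2)$. The class $\omega\cup\mathrm{sgn}^{t-3}$ dies on $K$ and is nonzero on every elliptic element of order $2$. Adding it if necessary, we may assume that $\overline R$ vanishes on these elements. In all cases $\overline R$ also vanishes on $T^\Z$.

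By \eqref{eq:R0} and the exact sequence, the class defining $F$ has a lift $\tilde\Phi\in H^0(\overline K,\cQ(\cF_{00}))$ that maps to $\tilde\partial\cup\overline R$. Let $x=\Theta(\tilde\Phi)\in H^1(\overline\Gamma_0(N),\F_2)$. Let $\gamma$ be $T$ or an elliptic element of order $2$. Since $\overline R$ vanishes on $\br\gamma$, the restriction of $\tilde\Phi$ to $\br\gamma$ comes from the Koszul complex of $\overline\cG_c$.

For $\gamma=T$ this gives $x(T)=0$, because the periodic functions in $\cU$ with leading term $1$ form a uniquely $2$-divisible group. For elliptic $\gamma$, a lift of $\gamma$ has order $4$ and square $c$. Since $\overline\cG$ is free over $\F_2[c]$, it is free over this cyclic group, and $\overline\cG_c$ is free over $\F_2[\gamma]$. So our class is a corestriction from the trivial group, and $x(\gamma)=0$.

Finally, $x$ agrees with $\tilde x_f$ on $\Gamma_1(N)\cap\ker\psi$ and on $T$. So it extends $\tilde x_f$.

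\emph{Case 3: $f=f_0$, and all $p$ are $1$ modulo $8$.}
Let $\mathsf n_p\subset\Z_p^\times$ be the set of non-squares, and put $\tilde X_p=1_{\mathsf n_p\times\Z_p}+1_{p\Z_p\times\mathsf n_p}$. It lifts the value of $X_p$ at $p\in Z$, and $X_p$ vanishes on the other generators of $Z$. So our unit is $F_0=\Theta(\Phi_0)$ with $(1+c)\Phi_0=\bigotimes\tilde X_p$.

We first show that $\ord F_0$ is even. The function $\beta=\bigotimes\tilde X_p'$ on $\Z/N\Z$ is invariant under multiplication by $-1$ and $2$. Its sum is $\prod\frac{p^2-1}{2p}$, which is divisible by $8^t$. Modulo $2$ it is the indicator function of the set $\mathsf n$ of integers that are non-residues modulo every $p$. We have
$$
\ord F_0=\frac N4\sum_{a=0}^{N-1}\beta(a)\Big(\frac16-\frac{a(N-a)}{N^2}\Big)\equiv\sum_{0<b<N/2}b\,\beta(b)\pmod2,
$$
as one sees by pairing $a$ with $N-a$ and writing the even member as $2b$. The number of elements of $\mathsf n$ in $(0,N/2)$ is $\varphi(N)/2^{t+1}$, which is even. So $\ord F_0$ has the parity of the number of elements of $\mathsf n$ in $(0,N/4)$.

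We count these with the characters $\leg\cdot d$, $d\mid N$. For $1<d<N$, the character sum over the integers in $(0,N/4)$ prime to $N$ is a multiple of $\prod_{p\mid N/d}(1-\leg pd)=0$. By Dirichlet's class number formula, the count is therefore
$$
\frac{\varphi(N)}{2^{t+2}}\pm\frac{h(-4N)}{2^{t+1}},
$$
where $h(-4N)$ is the class number of $\Q(\sqrt{-N})$. Each prime discriminant dividing $-4N$ has Kronecker symbol $1$ at all the other primes dividing $2N$. By the theorem of R\'edei and Reichardt \cite{RR34}, the class group then has $4$-rank $t$. So $4^t\mid h(-4N)$, and the count is even because $t\geq2$.

It follows that the correction made in Proposition \ref{prop:unit} is the square of a unit on $Y_1(N)$. So $F_0$ itself represents $\tilde x_{f_0}$. Let $\sigma$ generate $\F_p^\times$. Since $\tilde X_p+\sigma\tilde X_p=1_{\Z_p^2}-1_{p\Z_p^2}$, the product $F_0\cdot\sigma F_0$ is a constant $k$. Hence $h_\sigma=\pm\sqrt k/F_0$, and $h_{\sigma^2}=h_\sigma\cdot\sigma h_\sigma=1$. An elliptic element $\gamma$ of order $2$ maps into $\Delta^2$, so $h_\gamma=1$. Evaluating $\gamma\sqrt{F_0}/\sqrt{F_0}$ at the fixed point of $\gamma$ gives $x(\gamma)=0$.
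\end{proof}

\begin{lem}\label{lem:Tr}
Let $x\in J_0(N)[2]$ pull back to $\tilde x_f$. Then $T_rx\neq0$ for some prime $r\nmid2N$ if and only if $t=\deg f=2$ and $N\equiv3\pmod4$.
\end{lem}
\begin{proof}
Put $x'=(\alpha^*+\beta^*)x\in J_0(Nr)$. We have $h_N(\q)+h_N(\q^r)=h_{Nr}$. So by Proposition \ref{prop:qexp}, $x'$ pulls back to the point of $J_1(Nr)$ attached to $f\in A_N^\vee\subset A_{Nr}^\vee$. By \eqref{eq:deg} and Proposition \ref{prop:descent},
$$
\vartheta\cdot\alpha^*T_rx=\vartheta\cdot(U_r-1)x'=o_r(f),
$$
where $o_r(f)$ is computed at level $Nr$. The map $\alpha^*$ is injective on $\Sigma_N$, which contains $T_rx$.

By Proposition \ref{prop:ob} at level $Nr$, we have $o_r(f)=0$ unless $t=\deg f=2$. In that case $N=pq$ is split and $\tau=\tau_r$. We have $\#C=3$ exactly when $r$ is a non-residue modulo both $p$ and $q$. For such $r$ we get $\kappa(p)=\kappa(q)=0$ and $\kappa(r)=1$, so $o_r(f)=\vartheta\nu$. Finally, for split $N=pq$ we have $\nu\neq0$ if and only if $N\equiv3\pmod4$.
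\end{proof}

\subsection{Square-free level}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f\in B^\vee$. The point $\tilde y=(\alpha^*+\beta^*)\tilde x_f\in J_1(2N)[2]$ is fixed by $\Delta$ and has the eigenvalues given by $\m_1$. Consider the exact sequence
$$
0\to H^1(\overline\Delta,\F_2)\to H^1(\overline\Gamma_0(2N),\F_2)\to H^1(\overline\Gamma_1(2N),\F_2)^{\Delta}\to H^2(\overline\Delta,\F_2).
$$
The operator $U_2$ acts on the outer terms by its degree, which is $0$ in $\F_2$. So $\tilde y$ has a unique extension $y$ to $\overline\Gamma_0(2N)$ with $U_2y=y$. By uniqueness, $y$ has the same eigenvalues as $\tilde y$. It kills the parabolic elements. It also kills the elliptic elements, since $U_2y$ is a corestriction from a torsion-free subgroup of index $2$. So $y\in J_0(2N)[\m_1]$ and $f_y=f$. With Proposition \ref{prop:upper}, this gives $J_0(2N)[\m_1]\simeq B^\vee$.

We turn to $\m$ and $\m_0$. By Proposition \ref{prop:descent} and Lemma \ref{lem:Tr}, we have the following for all $t\geq2$.
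\begin{itemize}
\item[$(*)$] The image of $V$ in $A^\vee$ consists of the admissible $f$ with $o_p(f)=0$ for all $p\mid N$, excluding those of degree $2$ if $t=2$ and $N\equiv3\pmod4$. The image of $J_0(N)[\m]$ consists of those among them with $f\in B^\vee$ and $o_2(f)=0$.
\end{itemize}
Let $t\geq3$. If $N$ is split, then $o_n(f_0)=0$ by Corollary \ref{cor:top}. So by Proposition \ref{prop:ob}, the images are $A^\vee$ and $B^\vee$, with one possible exception. The exception is that $N=pqr$, and that some $f$ of degree $2$ has $\#C=3$ and linearly independent vectors $(\epsilon_l)_{l\mid N}$ and $(\kappa(l))_{l\mid N}$. Such an $f$ is not in the image of $V$.

If $\#C=3$, then $\gamma_p,\gamma_q,\gamma_r$ are the three nontrivial elements of $G/\tau$. After reordering, there are two possibilities.

Suppose that $\tau=\tau_p$. Then $\chi_q(r)=\chi_r(q)=0$ and $\phi_p=\tau_q\tau_r$. So $(\kappa(p),\kappa(q),\kappa(r))=(1,0,0)$, and independence means that $qr\equiv3\pmod4$. This is case (a).

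Suppose that $\tau=\tau_p\tau_q\tau_r$. Then $\chi_{l'}(l)=\kappa(l)$ for $l\neq l'$, and reciprocity gives $\kappa(l)+\kappa(l')=\epsilon_l\epsilon_{l'}$. Summing over the three pairs shows that at most one $\epsilon_l$ is $1$. So $\kappa(l)$ is constant. Independence means that this constant is $1$ and that exactly one $\epsilon_l$ is $1$. This is case (b).

Conversely, assume (a) or (b), and let $\tau$ be as above. Then $A$ surjects onto $\F_2[G/\tau]$, so $\tau$ is attached to some $f$ of degree $2$. This $f$ can be chosen in $B^\vee$ exactly when $\phi_2\in\br\tau$, which is the condition for $\delta=1$. The element attached to any $f$ of degree $2$ lies in each group $\br{\tau_l,\phi_l}$ of order $4$. In both cases these groups intersect in $\br\tau$. As $N$ is not split, the images therefore consist of the functions of degree at most $1$, and their codimensions are $\delta_0$ and $\delta$. The theorem now follows from Lemma \ref{lem:old} and $\dim\Sigma_N=s(N)$.
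\end{proof}

\subsection{More on level $pq$}

\begin{proof}[Proof of Theorem \ref{thm:pq}]
We have $\dim A=4$ if $N$ is split, and $\dim A=3$ otherwise. If $\phi_2=1$, then $B=A$. If not, then $\dim B=2$.

Let $p\equiv q\equiv1\pmod4$. All $o_n(f)$ vanish, by Proposition \ref{prop:ob} and Corollary \ref{cor:top}. By $(*)$, the image of $J_0(N)[\m]$ is $B^\vee$. The image of $V$ is $A^\vee$ if $N$ is split, and $B^\vee$ otherwise. This gives the first two rows.

In the remaining case $s(N)=1$ and $\nu\neq0$. By $(*)$, the constant functions occur in both images, and no function of degree $2$ occurs. An admissible $f$ of degree $1$ comes from $V$ if and only if $\kappa(p)=\kappa(q)=0$. It comes from $J_0(N)[\m]$ if and only if moreover $f\in B^\vee$ and $\kappa(2)=0$. By \eqref{eq:kappa2}, this gives $\dim J_0(N)[\m]=2+k$, and $\dim V=4$ when $N$ is split.

If $N$ is not split, then $\kappa(p)=\kappa(q)=0$ forces $m_pm_q=0$. Admissibility then gives $\kappa(2)=0$. So $V=J_0(N)[\m]$.
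\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:one}]
The relations defining $A$ lie in the square of the augmentation ideal, so $\dim B\geq t$. For $t\geq2$ the corollary thus follows from Theorems \ref{thm:main} and \ref{thm:pq}.

Let $t=1$. The kernel of a maximal ideal has dimension at least $2$, by Nakayama's lemma. For $\m_1$ it has dimension at most $\dim B\leq2$. For $\m$ the assertion is Mazur's theorem. For $\m_0$, note that $T_2$ is unipotent on $V$, so $V$ is supported at $\m$. Locally, $\m$ is generated by $2$ and $T_r-r-1$ for a suitable odd prime $r$ \cite[Chap.~II, \S\S16--17]{M77}. Hence $V=J_0(N)[\m]$.
\end{proof}

\begin{exam}
We have $\dim J_0(N)[\m]=3$ for $N=65$, $69$ and $77$. For $N=105$ we find $\dim A=4$ and $\dim B=3$, so the kernels of $\m$, $\m_0$ and $\m_1$ have dimensions $5$, $6$ and $3$. For every $t\geq2$ we have $\dim J_0(N)[\m]\leq2^t+t$. Equality holds exactly when $N$ is split and all of its prime divisors are $1$ modulo $8$.
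\end{exam}

\begin{thebibliography}{99}

\bibitem{An02} G. Anderson, \emph{Kronecker--Weber plus epsilon}, Duke Math. J. 114 (2002).

\bibitem{CDT25} F. Calegari, V. Dimitrov and Y. Tang, \emph{The unbounded denominators conjecture}, J. Amer. Math. Soc. 38 (2025).

\bibitem{CE05} F. Calegari and M. Emerton, \emph{On the ramification of Hecke algebras at Eisenstein primes}, Invent. Math. 160 (2005).

\bibitem{Co79} R. Coleman, \emph{Division values in local fields}, Invent. Math. 53 (1979).

\bibitem{DS18} S. Dasgupta and M. Spie{\ss}, \emph{The Eisenstein cocycle, partial zeta values and Gross--Stark units}, arXiv:1411.4025.

\bibitem{Gr72} A. Grothendieck, \emph{Mod\`eles de N\'eron et monodromie}, SGA 7 I, Expos\'e IX, Lecture Notes in Math. 288, Springer, 1972.

\bibitem{KL81} D. Kubert and S. Lang, \emph{Modular units}, Springer, 1981.

\bibitem{M77} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977).

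\bibitem{RR34} L. R\'edei and H. Reichardt, \emph{Die Anzahl der durch $4$ teilbaren Invarianten der Klassengruppe eines beliebigen quadratischen Zahlk\"orpers}, J. Reine Angew. Math. 170 (1934).

\bibitem{R84} K. Ribet, \emph{Congruence relations between modular forms}, Proc. ICM (Warsaw, 1983), PWN, 1984.

\bibitem{R90} K. Ribet, \emph{On modular representations of $\mathrm{Gal}(\overline\Q/\Q)$ arising from modular forms}, Invent. Math. 100 (1990).

\bibitem{Sp14} M. Spie{\ss}, \emph{Shintani cocycles and vanishing order of $p$-adic Hecke $L$-series at $s=0$}, arXiv:1203.6689.

\bibitem{Va05} V. Vatsal, \emph{Multiplicative subgroups of $J_0(N)$ and applications to elliptic curves}, J. Inst. Math. Jussieu 4 (2005).

\bibitem{WWE21} P. Wake and C. Wang-Erickson, \emph{The Eisenstein ideal with squarefree level}, Adv. Math. 380 (2021).

\bibitem{Wo64} K. Wohlfahrt, \emph{An extension of F. Klein's level concept}, Illinois J. Math. 8 (1964).

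\bibitem{Yoo1} H. Yoo, \emph{The index of an Eisenstein ideal and multiplicity one}, Math. Z. 282 (2016).

\bibitem{Yoo2} H. Yoo, \emph{On Eisenstein ideals and the cuspidal group of $J_0(N)$}, Israel J. Math. 214 (2016).

\bibitem{Yoo3} H. Yoo, \emph{On rational Eisenstein primes and the rational cuspidal groups of modular Jacobian varieties}, Trans. Amer. Math. Soc. 372 (2019).

\end{thebibliography}

\end{document}
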